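\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\la{\lambda}
\def\de{\delta}
\def\vp{\varphi}
\def\p{\partial}
\def\db{\bar\partial}
\def\db{\overline{\partial}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\title{Global solution of the Cauchy problem for the Pavlov equation
with large data, Weyl-type function, and uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

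Running head: Pavlov equation with large data.

\begin{abstract}
The Pavlov equation, an integrable quasilinear wave equation in $2+1$
dimensions, is studied without smallness conditions. Every Schwartz
initial function is shown to generate a smooth solution for all positive
times. Decay in one of the two variables is in fact sufficient. The
solution is constructed from a Weyl-type function. Uniqueness and
continuous dependence on the data are established.
\end{abstract}

\section{Introduction}\label{intro}

The Pavlov equation
\begin{equation}\label{pav}
v_{xt}+v_{yy}+v_xv_{xy}-v_yv_{xx}=0
\end{equation}
for a real function $v(x,y,t)$ is a quasilinear wave equation and a basic
example of a dispersionless integrable system. It expresses the
commutativity, for all values of the spectral parameter $\la$, of the
vector fields
\begin{equation}\label{lax}
\p_y+(\la+v_x)\p_x,\qquad \p_t+(\la^2+\la v_x-v_y)\p_x .
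\end{equation}
The equation arises in the theory of hydrodynamic chains \cite{MAS,Pav},
and it describes the hyper-CR Einstein--Weyl spaces \cite{Dun}. We study
the Cauchy problem
\begin{equation}\label{data}
v(x,y,0)=v_0(x,y),
\end{equation}
where $v_0$ belongs to the Fr\'echet space $\cD$ of real smooth functions with
\begin{equation}\label{class}
\sup_{\BR^2}\jb{x}^N|\p^\alpha v_0(x,y)|<\infty\quad
\text{for all } N \text{ and }\alpha,\qquad \jb{x}=(1+x^2)^{1/2}.
\end{equation}
All real Schwartz functions belong to $\cD$. Neither smallness nor decay
in $y$ is required. Since the plane $t=0$ is characteristic, a condition
at one end of the $x$-axis has to be added.

\begin{Dn}\label{glob}
A function $v\in C^\infty(\BR^2\times[0,\infty))$ is called a global
solution if it satisfies \eqref{pav} and \eqref{data}, and if for all
$T$, $N$ and $\alpha$ we have $x^N\p^\alpha v\to0$ as $x\to+\infty$,
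uniformly in $y\in\BR$ and $t\in[0,T]$.
\end{Dn}

A global solution satisfies
$v_t=v_xv_y+\int_x^\infty(v_y+v_x^2)_y\,dx'$. Grinevich and Santini
\cite{GS} showed that this is the evolution form of \eqref{pav} which the
inverse scattering transform selects.

That transform was introduced, on a formal level, by Manakov and Santini
\cite{MS1}. Their asymptotic analysis indicates that localized solutions
of \eqref{pav} do not break in the long-time regime \cite{MS3}, in
contrast to those of the dispersionless Kadomtsev--Petviashvili equation
\cite{MS2}. Grinevich, Santini and Wu \cite{GSW} made the transform
rigorous and obtained global bounded solutions for \emph{small}, smooth
and well localized data. For large data Wu \cite{Wu} proved solvability
\emph{locally} in time. As far as we know, it has remained open whether
large data can develop a singularity in finite time.

We prove that they cannot: \emph{every $v_0\in\cD$ generates exactly one
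global solution, which depends continuously on $v_0$} (Theorems
\ref{main} and \ref{uniq}). The behaviour of this solution as
$t\to\infty$ is not studied here.

Our scheme resembles the Weyl theory of A.~Sakhnovich \cite{Sak} for
systems depending rationally on the spectral parameter. There, scattering
data are replaced by a Weyl function, which is fixed by a condition at
infinity and exists for potentials of any size. The operator of the
inverse problem is invertible for a structural reason rather than by
smallness. Two solutions of the auxiliary system are compared through
their quotient, which is controlled by the symmetry with respect to the
real axis and turns out to be constant by Liouville's theorem. (See
\cite{KWXZ} for recent work on global flows without decay in $1+1$
dimensions, and \cite{DTU,Wu0} for inverse scattering for the semilinear
Ward equation in $2+1$ dimensions.)

We attach to each point $(x,y,t)$ a Weyl-type function
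\[
\vp(\la)=x-\la y-\la^2t-v(x,y,t)\la^{-1}+\dots,\qquad
\vp(\overline\la)=\overline{\vp(\la)},
\]
which is determined directly by $v_0$. A similar quotient argument is used
twice: it shows that the linearized problem is always invertible, and it
yields \eqref{pav}. The operator identities of \cite{Sak} have no
counterpart here. Moreover, the problem for $\vp$ is nonlinear, so a priori
estimates are needed, and they are the main new ingredient. We show that
the problem, which degenerates on the real $\la$-axis, gives scalar
uniformly elliptic equations in $\BR^4$, and we apply maximum principles
to them.

Several ideas are borrowed. Points of Lorentzian Einstein--Weyl
spaces were represented by holomorphic disks in \cite{LM,Nak}, and a
nonlinear Riemann--Hilbert problem for \eqref{pav} appears in
\cite{MS3,GSW}. Scalar nonlinear Riemann--Hilbert problems with closed
curves are known to be solvable without smallness \cite{For,Shn}. This
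suggested our result, although those theorems are not used. The passage to
$\BR^4$ is the device of generalized axially symmetric potential theory
\cite{Wei}.

Section \ref{prel} collects three auxiliary facts. The system which defines
$\vp$ is introduced in Section \ref{aux} and solved in Section \ref{apr}.
The global solution is constructed in Section \ref{cons}, and its
uniqueness is proved in Section \ref{un}.

\section{Preliminaries}\label{prel}

We write $\mu=a+ib$, $r=|\mu|$, $\db=\frac12(\p_a+i\p_b)$ and
$s_\pm=\max(\pm s,0)$. Lebesgue measure on $\BC$ is denoted by $dm$.
A function is called rapidly decreasing if it is $O(\jb{r}^{-N})$ for all
$N$. For a continuous rapidly decreasing $q$ the Cauchy transform
\[
(\cC q)(\mu)=\frac1\pi\int_{\BC}\frac{q(\zeta)}{\mu-\zeta}\,dm(\zeta)
\]
satisfies $\db\,\cC q=q$ and
\begin{equation}\label{exp}
(\cC q)(\mu)=\frac1{\pi\mu}\int q\,dm+\frac1{\pi\mu^2}\int\zeta q\,dm
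+O(r^{-3}),\qquad r\to\infty .
\end{equation}
The quotient argument will be used in the following form (cf.\ \cite{Vek}).

\begin{La}\label{liou}
Let $q\in C^1(\BC)$ be rapidly decreasing. If $f\in C^1(\BC)$ satisfies
$\db f=qf$ and tends to $c$ at infinity, then $f=c\,e^{\cC q}$.
\end{La}
\begin{proof}
The quotient $f/e^{\cC q}$ is entire and tends to $c$.
\end{proof}

A function on the half-plane $b\ge0$ is identified with its even extension
to $\BC$. It is also identified with the axially symmetric function on
$\BR^4=\{(a,\beta):\beta\in\BR^3\}$ obtained by putting $b=|\beta|$. The
symbol $\Delta$ always means the Laplacian of $\BR^4$, so that
\[
\Delta=\p_a^2+\p_b^2+\frac2b\,\p_b .
\]
Let $\cE$ consist of the real axially symmetric functions $h\in C^2(\BR^4)$,
and let $\cF$ and $\cG$ consist of the real $C^1$ functions on the closed
half-plane, for which the respective norms
\begin{gather*}
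\|h\|_{\cE}=\sum_{j=0}^2\sup\jb{r}^{2+j}|\nabla^jh|,\qquad
\|\xi\|_{\cF}=\sum_{j=0}^1\sup\jb{r}^{1+j}|\nabla^j\xi|,\\
\|F\|_{\cG}=\sup\jb{r}^{10}(|F|+|\nabla F|)
\end{gather*}
are finite. By $\Delta^{-1}$ we denote convolution with
$-(4\pi^2r^2)^{-1}$ in $\BR^4$.

\begin{La}\label{comp}
The operator $\Delta^{-1}:\cG\to\cE$ is compact.
\end{La}
\begin{proof}
Elements of $\cG$ are Lipschitz on $\BR^4$. Hence the image of the unit
ball is bounded in $C^{2,1/2}$ on every compact set \cite{GT}. For
$r\ge1$ we split $F$ smoothly into a part supported in the ball of radius
$r/2$ and a part supported outside the ball of radius $r/4$. For the first
part we expand the kernel by Taylor's formula. For the second part we use
the decay of $F$ and $\nabla F$. This gives
\[
\Big|\nabla^j\Big(\Delta^{-1}F+\frac1{4\pi^2r^2}\int_{\BR^4}F\Big)\Big|
\le C\|F\|_{\cG}\,r^{-3-j},\qquad j=0,1,2 .
\]
The leading term has rank one, and the remainder decays faster than is
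required in $\cE$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

The next lemma is a special case of the gradient estimates of
Ladyzhenskaya and Ural'tseva \cite{LU}. We include a short proof.

\begin{La}\label{grad}
Let $\phi$ be a real $C^2$ function on a unit ball of $\BR^4$ with centre
$p$. If $|\Delta\phi|\le K(1+|\nabla\phi|^2)$ and the oscillation of $\phi$
is at most $K$, then $|\nabla\phi(p)|\le C(K)$.
\end{La}
\begin{proof}
Otherwise there are such functions $\phi_j$ with
$|\nabla\phi_j(p)|\to\infty$. Let $p_j$ maximize
$(\frac12-|p'-p|)\,|\nabla\phi_j(p')|$ over $|p'-p|\le\frac12$. Put
$l_j=|\nabla\phi_j(p_j)|$ and
$\psi_j(z)=\phi_j(p_j+z/l_j)-\phi_j(p_j)$. Then $l_j\to\infty$, and on
balls which exhaust $\BR^4$ we have
\[
|\psi_j|\le K,\qquad |\nabla\psi_j|\le2,\qquad
|\Delta\psi_j|\le K(l_j^{-2}+|\nabla\psi_j|^2).
\]
A subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,2}_{\rm loc}$
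to a bounded function $\psi$ with $|\nabla\psi(0)|=1$ and
$|\Delta\psi|\le K|\nabla\psi|^2$. Both functions $e^{\pm K\psi}$ are
bounded and subharmonic. The mean of such a function over the ball
$|z|<R$ tends to its supremum as $R\to\infty$. So $\psi$ is close to
$\sup\psi$ on most of a large ball, and also close to $\inf\psi$ on most of
it. Thus $\psi$ is constant, which is a contradiction.
\end{proof}

\section{Auxiliary system}\label{aux}

Fix $v_0\in\cD$ and put $u=\p_xv_0$. For $P=(x,y,\ve)\in\BR^3$ define
\begin{equation}\label{pot}
U(X,Y)=\ve\,u(x+X,\,y+\ve Y),\qquad U_1=\p_XU,\quad U_2=\p_YU .
\end{equation}
Later we shall put $t=\ve^2$. We look for real functions $X(\mu)$ and
$Y(\mu)$, even in $b$, such that
\begin{equation}\label{sys}
\db X=\big(\mu+U(X,Y)\big)\,\db Y .
\end{equation}
From now on $U$, $U_1$ and $U_2$ are evaluated at $(X,Y)$. In real form
\eqref{sys} reads
\begin{align}
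X_a&=(a+U)Y_a-bY_b,\label{sa}\\
X_b&=(a+U)Y_b+bY_a.\label{sb}
\end{align}
For $U=0$ these equations are satisfied by $X=r^2$, $Y=2a$.

\begin{Dn}\label{norm}
A solution of \eqref{sa}, \eqref{sb} in the half-plane $b\ge0$ is called
normalized if
\[
X=r^2+\xi,\quad \xi\in\cF,\qquad Y=2a+h,\quad h\in\cE .
\]
\end{Dn}

For a normalized solution $X_b$ vanishes at $b=0$. Hence \eqref{sys} holds
on the whole plane. On $\BR^4$ we have
\[
X_a=(a+U)Y_a-\beta\cdot\nabla_\beta Y,\qquad
\nabla_\beta X=(a+U)\nabla_\beta Y+\beta Y_a ,
\]
so that $X\in C^2(\BR^4)$. It follows from \eqref{sa} and \eqref{sb} that
\begin{equation}\label{jac}
X_aY_b-X_bY_a=-b|\nabla Y|^2,\qquad |\nabla X|=|\mu+U|\,|\nabla Y| .
\end{equation}

We first reduce the system to a fixed point equation. Put
$(\cI g)(a,b)=-\int_b^\infty g(a,b')\,db'$. For $\xi\in\cF$ and $h\in\cE$,
equation \eqref{sb} is equivalent to
\begin{equation}\label{volt}
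\xi=\cI\big[\big(a+U(r^2+\xi,\,2a+h)\big)h_b+bh_a\big].
\end{equation}

\begin{Pn}\label{fix}
For each $h\in\cE$ and $P\in\BR^3$, equation \eqref{volt} has a unique
solution $\xi=\Xi(h,P)\in\cF$. The map $\Xi$ is smooth, and it is bounded
on each set where $\|h\|_{\cE}$, $|\ve|$ and $x_-$ are bounded. With
$X=r^2+\Xi(h,P)$ and $Y=2a+h$, put
\begin{equation}\label{K}
F=U_1|\nabla Y|^2,\qquad \cK(h,P)=\Delta^{-1}F .
\end{equation}
Then $\cK:\cE\times\BR^3\to\cE$ is smooth and its differential $d_h\cK$ is
compact. The pair $(X,Y)$ is a normalized solution if and only if
$h=\cK(h,P)$.
\end{Pn}
\begin{proof}
{\bf Step 1.} For fixed $a$, \eqref{volt} is a Volterra equation. Its
integrand is $O(\jb{r}^{-2})$ and is Lipschitz in $\xi$ with a constant
$O(\jb{r}^{-3})$. So it has a unique bounded solution, and
$\xi=O(\jb{r}^{-1})$. Consequently $x+X\ge x+r^2-C$. By \eqref{class}, all
derivatives of $u$ at the point $(x+X,y+\ve Y)$ are then rapidly decreasing
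in $r$. Differentiation of \eqref{volt} and Gronwall's inequality give
$\nabla\xi=O(\jb{r}^{-2})$. These bounds are uniform on the sets described
in the statement.

The same rapid decrease shows that $U$ and $U_1$, evaluated at
$(r^2+\xi,2a+h)$, are smooth functions of $(h,\xi,P)$ with values in $\cG$.
The differential of the right-hand side of \eqref{volt} with respect to
$\xi$ is the operator $\dot\xi\mapsto\cI[\sigma\dot\xi]$, where
$\sigma=U_1h_b$. The equation $\dot\xi-\cI[\sigma\dot\xi]=g$ has the unique
solution
\[
\dot\xi(a,b)=g(a,b)-\int_b^\infty
\exp\Big(-\int_b^{b'}\sigma(a,s)\,ds\Big)(\sigma g)(a,b')\,db',
\]
and this formula defines a bounded operator in $\cF$. By the implicit
function theorem $\Xi$ is smooth. Hence $F$ is a smooth function of $(h,P)$
with values in $\cG$, and Lemma \ref{comp} gives the assertions on $\cK$.

{\bf Step 2.} Let $\omega=X_a-(a+U)Y_a+bY_b$ be the residual in \eqref{sa}.
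Differentiating \eqref{sb} with respect to $a$, we find
\[
\omega_b=b\,\Delta Y+U_1(X_aY_b-X_bY_a),\qquad
X_aY_b-X_bY_a=\omega Y_b-b|\nabla Y|^2 .
\]
Since $\omega\to0$ as $b\to\infty$, it follows that
\begin{equation}\label{res}
\omega=\cI\big[U_1h_b\,\omega+b(\Delta h-F)\big].
\end{equation}
Therefore $\omega=0$ if and only if $\Delta h=F$. As $h$ vanishes at
infinity, this is the equation $h=\cK(h,P)$.
\end{proof}

Thus every normalized solution satisfies
\begin{equation}\label{eqY}
\Delta Y=U_1|\nabla Y|^2 .
\end{equation}
From \eqref{sa} and \eqref{sb} we also get
$\Delta X=4Y_a+(a+U)\Delta Y+U_1\nabla X\cdot\nabla Y+U_2|\nabla Y|^2$ and
$\nabla X\cdot\nabla Y=(a+U)|\nabla Y|^2$. Hence
\begin{equation}\label{eqX}
\Delta X=4Y_a+\big(2(a+U)U_1+U_2\big)|\nabla Y|^2 .
\end{equation}

Next we linearize \eqref{sys}, keeping the potential $U$ fixed.

\begin{La}\label{var}
Let $(X,Y)$ satisfy \eqref{sys}, and let the $C^1$ functions $\dot X$,
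$\dot Y$ satisfy
\begin{equation}\label{lin}
\db\dot X=(\mu+U)\db\dot Y+(U_1\dot X+U_2\dot Y)\db Y .
\end{equation}
Then the function $f=\dot X-(\mu+U)\dot Y$ satisfies $\db f=(U_1\db Y)f$.
\end{La}
\begin{proof}
By \eqref{lin} we have
$\db f=(U_1\dot X+U_2\dot Y)\db Y-(U_1\db X+U_2\db Y)\dot Y$. It remains to
substitute \eqref{sys}.
\end{proof}

\begin{Pn}\label{inv}
If $h=\cK(h,P)$, then the operator $I-d_h\cK(h,P)$ is boundedly invertible
in $\cE$.
\end{Pn}
\begin{proof}
Since $d_h\cK$ is compact, it suffices to prove injectivity. Let
$\dot h=d_h\cK\,\dot h$ and put $\dot\xi=d_h\Xi\,\dot h$. The linearization of
\eqref{sb} holds by the definition of $\Xi$. We differentiate \eqref{res} in
the direction $\dot h$ and use $\omega=0$ and $\Delta\dot h=\dot F$. This gives
$\dot\omega=\cI[U_1h_b\dot\omega]$, whence $\dot\omega=0$. So the even
extensions of $\dot\xi$ and $\dot h$, which belong to $C^1(\BC)$, satisfy
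\eqref{lin}. The function $f=\dot\xi-(\mu+U)\dot h$ is $O(r^{-1})$. By Lemmas
\ref{var} and \ref{liou} it vanishes. Since $\dot\xi$ and $\dot h$ are real,
we have $\Im f=-b\dot h$, and so $\dot h=0$.
\end{proof}

\section{A priori estimates and solvability}\label{apr}

In this section $(X,Y)$ is an arbitrary normalized solution. By \eqref{eqY},
the function $Y$ satisfies in $\BR^4$ a linear elliptic equation with bounded
coefficients and without a term of order zero. Hence it obeys the maximum and
minimum principles. A one-sided statement holds for $X$.

\begin{La}\label{mp}
The function $a\mapsto Y(a,0)$ is nondecreasing, and for every $\rho>0$
\begin{equation}\label{maxX}
\max_{r\le\rho}X=\max_{r=\rho}X .
\end{equation}
\end{La}
\begin{proof}
Let $D_\rho$ be the closed half-disk $r\le\rho$, $b\ge0$. Suppose that
$a_1<a_2$ and $Y(a_1,0)>c>Y(a_2,0)$. Take $\rho$ large. Since $h\in\cE$, the
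function $Y$ takes the value $c$ at exactly one point of the semicircle. This
point separates an arc where $Y>c$, containing $\rho$, from an arc where
$Y<c$, containing $-\rho$. By the maximum principle, the component of
$\{Y>c\}\cap D_\rho$ which contains $a_1$ reaches the semicircle. So a path in
$\{Y>c\}\cap D_\rho$ joins $a_1$ to $\rho$. In the same way a path in
$\{Y<c\}\cap D_\rho$ joins $a_2$ to $-\rho$. These paths must meet, because
$-\rho<a_1<a_2<\rho$. This is a contradiction.

Now let $\rho$ be arbitrary, $M=\max_{r=\rho}X$ and $G(s)=(s-M)_+^2$. By
\eqref{jac} and Stokes' formula,
\[
-\int_{D_\rho}G'(X)\,b\,|\nabla Y|^2\,dm
=\int_{\p D_\rho}G(X)\,dY
=\int_{-\rho}^{\rho}\big(G(X)Y_a\big)(a,0)\,da\ \ge0 .
\]
Hence $\nabla Y$, and with it $\nabla X$, vanishes where $X>M$. So $G(X)$ is
constant in $D_\rho$, and this constant is zero.
\end{proof}

The next proposition is the main estimate of the paper.

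\begin{Pn}\label{boundX}
For every $E>0$ there are constants $C_1$ and $\rho_1$, depending only on $E$
and $v_0$, such that for $|\ve|\le E$ and all $x,y\in\BR$
\begin{align}
X&\le r^2+C_1+\tfrac12x_-\quad\text{everywhere},\label{up}\\
X&\ge r^2-C_1-\tfrac12x_-\quad\text{for } r\ge\rho_1.\label{low}
\end{align}
\end{Pn}
\begin{proof}
{\bf Step 1.} Choose $\Lambda\ge1$, depending only on $E$ and $v_0$, so that
\[
|U|+|U_1|+|U_2|\le k(X),\qquad k(s):=\Lambda\jb{x+s}^{-4}.
\]
Let $0<\de\le1/64$ be an absolute constant to be fixed later, and put
$\rho=\Lambda/\de$. In this proof $C$ denotes absolute constants, independent
of $\de$ and of the number $n$ introduced below.

Let $r\ge\rho$. Then $r/2\le|\mu+U|\le3r/2$. Since
$Y_a+iY_b=(X_a+iX_b)/(\mu+U)$, we have
\[
|\nabla Y|\le\frac{2|\nabla X|}{r},\qquad
\Big|Y_a-\frac{X_r}{r}\Big|\le\frac{2k(X)|\nabla X|}{r^2}
\le k(X)\Big(\frac{|\nabla X|^2}{r}+\frac1{r^3}\Big).
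\]
Put $\cP=\Delta-4r^{-1}\p_r$. Then \eqref{eqX} gives
\begin{equation}\label{PX}
|\cP X|\le\frac{16\,k(X)}{r}|\nabla X|^2+\frac{4\Lambda}{r^3},\qquad r\ge\rho .
\end{equation}

{\bf Step 2.} Define functions $g_\pm$ on $\BR$ by
\[
g_\pm'(s)=\exp\Big(\mp\frac{16}{\rho}\int_s^\infty k(\sigma)\,d\sigma\Big),
\qquad \lim_{s\to+\infty}\big(g_\pm(s)-s\big)=0 .
\]
The modulus of the exponent is at most $8\pi\de<1/2$. Therefore
$0<g_+'\le1\le g_-'\le2$ and $g_-(s)\le s\le g_+(s)$, and
\begin{equation}\label{gpm}
g_+(s)-g_-(s)\le\frac{48}{\rho}\int_s^\infty(\sigma-s)k(\sigma)\,d\sigma
\le C\de\,(1+x_-+|s|).
\end{equation}
Put
\[
H_\pm=g_\pm(X)-r^2\pm\frac{3\Lambda}{r},\qquad\text{so that}\qquad
H_-\le X-r^2\le H_+ .
\]
We have $g_\pm''=\pm16\rho^{-1}k\,g_\pm'$, $\cP r^2=0$ and
$\cP r^{-1}=3r^{-3}$. Hence \eqref{PX} yields $\pm\cP H_\pm\ge0$ for
$r\ge\rho$.

Under the inversion $p\mapsto\nu=p/|p|^2$ of $\BR^4$, the Laplacian in $\nu$
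equals $r^4\cP$. Moreover, $H_\pm\to0$ as $r\to\infty$, because $\xi\in\cF$.
Thus, as functions of $\nu$, the $H_\pm$ are continuous in the ball
$|\nu|\le1/\rho$ and vanish at its centre. An isolated point is removable, so
$H_+$ is subharmonic and $H_-$ is superharmonic in this ball.

{\bf Step 3.} Denote by $[\,\cdot\,]$ the mean over the sphere $r=\rho$ of
$\BR^4$. Put $m=[\,|X|\,]$ and $B=\rho^2+\de x_-$. By Step 2 we have
$[H_-]\le0\le[H_+]$. By \eqref{gpm} we have $|H_\pm-X|\le C(B+\de|X|)$ on the
sphere. It follows that
\begin{equation}\label{means}
\big|[X]\big|+\big|[H_+]\big|+\big|[H_-]\big|\le C(B+\de m),\qquad
[\,|H_\pm|\,]\le C(B+m).
\end{equation}
Let $n\ge2$. For $|\nu|\le1/(n\rho)$ the Poisson kernel of the ball, taken
with respect to the normalized surface measure, differs from $1$ by at most
$C/n$. Comparing $H_\pm$ with their Poisson integrals, we obtain
\begin{equation}\label{far}
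|X-r^2|\le C\big(B+(\de+n^{-1})m\big),\qquad r\ge n\rho .
\end{equation}
Now $m=2[X_+]-[X]$. We estimate $X_+$ on the sphere $r=\rho$ by its maximum on
the sphere $r=n\rho$, using \eqref{maxX}. Together with \eqref{means} and
\eqref{far} this gives
\[
m\le2n^2\rho^2+C\big(B+(\de+n^{-1})m\big).
\]
Fix $n$ so that $C/n\le1/4$ here, and require $C\de\le1/4$. Then $m$ is at most
an absolute multiple of $B$. By \eqref{far} and \eqref{maxX}, there is an
absolute constant $C'$, independent of $\de$, such that $|X-r^2|\le C'B$ for
$r\ge n\rho$ and $X\le C'B$ for $r\le n\rho$. Finally, we fix $\de$ so that
also $C'\de\le1/2$, and put $C_1=C'\rho^2$ and $\rho_1=n\rho$.
\end{proof}

\begin{Pn}\label{cpt}
Let $E>0$ and $x_*\in\BR$. The functions $h$ of all normalized solutions with
$|\ve|\le E$, $x\ge x_*$ and $y\in\BR$ form a precompact subset of $\cE$.
\end{Pn}
\begin{proof}
Constants now depend on $E$, $x_*$ and $v_0$. By Proposition \ref{boundX},
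$|\xi|\le C$ for $r\ge\rho_1$. In particular $rk(X)\le C$ there. Since
$\cP\xi=\cP X$ and $|\nabla X|\le2r+|\nabla\xi|$, inequality \eqref{PX} gives
\[
|\Delta\xi|\le C(1+|\nabla\xi|^2),\qquad r\ge\rho_1 .
\]
By Lemma \ref{grad}, $|\nabla\xi|\le C$ for $r\ge\rho_1+1$. By \eqref{jac},
$|\nabla Y|\le C$ in the same region. So the oscillation of $Y$ on the sphere
$r=\rho_1+2$ is bounded, and by the maximum principle so is its oscillation in
the enclosed ball. Applying Lemma \ref{grad} to \eqref{eqY}, we get
$|\nabla Y|\le C$ for $r\le\rho_1+1$ as well. Hence $|\nabla X|\le C\jb{r}$ and
$|\xi|\le C$ everywhere.

It follows that $U_1(X,Y)$ and its gradient are rapidly decreasing, uniformly
over the family, and that $|F|\le C\jb{r}^{-10}$. Therefore $h=\Delta^{-1}F$ is
bounded, and $\nabla h$ is uniformly H\"older continuous on unit balls. Then the
same is true of $F$, and the Schauder estimate \cite{GT} gives
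$|\nabla^2h|\le C$. Thus $\|F\|_{\cG}\le C$, and Lemma \ref{comp} applies.
\end{proof}

\begin{Tm}\label{solv}
For every $v_0\in\cD$ and every $P\in\BR^3$, system \eqref{sys} has exactly one
normalized solution. The corresponding pair $(h_P,\xi_P)\in\cE\times\cF$ is a
smooth function of $P$.
\end{Tm}
\begin{proof}
Consider the closed set $\Sigma=\{(h,P):h=\cK(h,P)\}$ and its projection onto
the variable $P$. By Proposition \ref{inv} and the implicit function theorem,
$\Sigma$ is locally the graph of a smooth function of $P$. By Proposition
\ref{cpt}, the projection is proper. Hence the number of points of $\Sigma$
over $P$ is finite and locally constant, and so it is constant on $\BR^3$. For
$\ve=0$ we have $\cK=0$, and this number equals one.
\end{proof}

\section{Cauchy problem: construction of the solution}\label{cons}

Let $t>0$ and $\ve=\sqrt t$, and let $(X,Y)$ be the normalized solution for
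$P=(x,y,\ve)$. Put
\begin{equation}\label{hat}
\wh X(\la)=x+X(\ve\la),\qquad \wh Y(\la)=y+\ve Y(\ve\la).
\end{equation}
In the variable $\la$, system \eqref{sys} becomes
\begin{equation}\label{syshat}
\db\wh X=\big(\la+u(\wh X,\wh Y)\big)\db\wh Y .
\end{equation}
The parameters $x$, $y$, $t$ have disappeared from the equation and enter only
through the behaviour at infinity.

\begin{Dn}\label{weyl}
The function $\vp(\la)=\wh X(\la)-\la\wh Y(\la)$ is called the Weyl-type
function of $v_0$ at the point $(x,y,t)$.
\end{Dn}

We can now state the main result.

\begin{Tm}\label{main}
For every $v_0\in\cD$ the Cauchy problem \eqref{pav}, \eqref{data} has a global
solution, which is obtained as follows.

First, put $u=\p_xv_0$ and $\ve=\sqrt t$, and define $U$ by \eqref{pot}. Next,
take the normalized solution $(X,Y)$ of \eqref{sys}. Then
\begin{equation}\label{formula}
v(x,y,t)=-\frac1{2\pi}\int_{\BC}u(x+X,\,y+\ve Y)\,Y_a\,dm .
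\end{equation}
For $t>0$, the number $-v(x,y,t)$ is the coefficient of $\la^{-1}$ in the
expansion of $\vp$ at infinity. The map $v_0\mapsto v$ is continuous from $\cD$
to $C^\infty(\BR^2\times[0,\infty))$, the latter with the topology of locally
uniform convergence of all derivatives.
\end{Tm}
\begin{proof}
{\bf Step 1.} Denote the right-hand side of \eqref{formula} by $V(x,y,\ve)$. By
Theorem \ref{solv} and the rapid decrease of the integrand, $V$ is smooth on
$\BR^3$. For $\ve=0$ we have $X=r^2$ and $Y=2a$, whence
\[
V(x,y,0)=-\frac1\pi\int_{\BC}u(x+r^2,y)\,dm
=-\int_0^\infty u(x+s,y)\,ds=v_0(x,y).
\]
If $(X,Y)$ is the normalized solution for $(x,y,\ve)$, then
$\big(X(-\mu),-Y(-\mu)\big)$ is the normalized solution for $(x,y,-\ve)$. So $V$
is even in $\ve$. For a smooth even function $\phi(\ve)$ and $t=\ve^2$ we have
\begin{equation}\label{even}
\frac{d\phi}{dt}=\frac{\phi'(\ve)}{2\ve}=\frac12\int_0^1\phi''(s\ve)\,ds,
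\end{equation}
and the right-hand side is again smooth and even. Therefore $v$ is smooth up to
$t=0$, and it satisfies \eqref{data}.

{\bf Step 2.} Let $t>0$. In this step $\db$ and $\cC$ refer to the variable
$\la$. By \eqref{syshat} we have $\db\vp=u(\wh X,\wh Y)\db\wh Y$. On the other
hand,
\[
\vp(\la)-(x-\la y-\la^2t)=(\xi-\mu h)\big|_{\mu=\ve\la}\to0
\qquad(\la\to\infty).
\]
So this difference equals $\cC[u(\wh X,\wh Y)\db\wh Y]$. Since $Y_b$ is odd in
$b$, formulas \eqref{exp} and \eqref{formula} give
\begin{equation}\label{asym}
\vp(\la)=x-\la y-\la^2t-v\la^{-1}-s\la^{-2}+O(|\la|^{-3}).
\end{equation}
The coefficient $s=s(x,y,t)$ is given by an integral similar to
\eqref{formula}, and it is smooth for $t>0$.

By Theorem \ref{solv} and \eqref{sa}, \eqref{sb}, the functions $\wh X$ and
$\wh Y$ are jointly $C^2$ in $(\la,x,y,t)$, and their derivatives up to order two
grow at most polynomially in $\la$. Hence the first derivatives of the density
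$u(\wh X,\wh Y)\db\wh Y$ with respect to $x$, $y$, $t$ are continuous and
rapidly decreasing. So \eqref{asym} may be differentiated once with respect to
these parameters.

Let $\p_1,\p_2,\p_3$ stand for $\p_x,\p_y,\p_t$, and put
\begin{equation}\label{fj}
f_j=\p_j\wh X-\big(\la+u(\wh X,\wh Y)\big)\p_j\wh Y
=\p_j\vp-u(\wh X,\wh Y)\p_j\wh Y .
\end{equation}
Equation \eqref{syshat} does not contain the parameters. By Lemma \ref{var},
all three functions $f_j$ therefore satisfy the same equation $\db f=qf$, with
$q=u_x(\wh X,\wh Y)\db\wh Y$. The last term in \eqref{fj} is rapidly
decreasing. So, up to errors $O(|\la|^{-3})$,
\begin{gather*}
f_1=1-v_x\la^{-1}-s_x\la^{-2},\qquad
f_2=-\la-v_y\la^{-1}-s_y\la^{-2},\\
f_3=-\la^2-v_t\la^{-1}-s_t\la^{-2}.
\end{gather*}
It follows that
\begin{align*}
f_2+(\la+v_x)f_1&=-(s_x+v_y+v_x^2)\la^{-1}+O(|\la|^{-2}),\\
f_3-\la f_2-v_yf_1&=(s_y-v_t+v_xv_y)\la^{-1}+O(|\la|^{-2}).
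\end{align*}
Both left-hand sides satisfy $\db f=qf$ and vanish at infinity. Lemma
\ref{liou} now gives
\begin{equation}\label{laxf}
f_1=e^{\cC q},\qquad f_2=-(\la+v_x)f_1,\qquad
f_3=-(\la^2+\la v_x-v_y)f_1 .
\end{equation}
In particular, the two coefficients of $\la^{-1}$ above vanish:
\[
s_x=-v_y-v_x^2,\qquad s_y=v_t-v_xv_y .
\]
The equality $s_{xy}=s_{yx}$ is exactly \eqref{pav}. By continuity, \eqref{pav}
also holds at $t=0$.

{\bf Step 3.} Let $|\ve|\le E$, $y\in\BR$ and $x\to+\infty$. By Propositions
\ref{cpt} and \ref{fix}, the functions $h_P$ and $\xi_P$ stay bounded in $\cE$
and $\cF$. Thus $x+X\ge x+r^2-C$, and every derivative of $u$ at
$(x+X,y+\ve Y)$ is $O\big((x+r^2)^{-N}\big)$ for all $N$.

Consequently, all derivatives of the right-hand side of \eqref{volt} with
respect to $(h,\xi,P)$ are bounded, and its differential in $\xi$ tends to zero.
So all derivatives of $\Xi$ at $(h_P,P)$ are bounded, and all derivatives of
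$\cK$ at this point tend to zero. In particular $\|d_h\cK\|\le1/2$ for large
$x$. Repeated differentiation of $h_P=\cK(h_P,P)$ shows that all derivatives of
$h_P$ and $\xi_P$ with respect to $P$ are bounded. By \eqref{formula}, all
derivatives of $V$ are $O(x^{-N})$ for every $N$. By \eqref{even}, the same holds
for $v$. Thus $v$ is a global solution.

{\bf Step 4.} The maps $\Xi$ and $\cK$, together with all their derivatives in
$(h,P)$, are jointly continuous in $(h,P,v_0)\in\cE\times\BR^3\times\cD$. We
apply the implicit function theorem with $v_0$ as an additional parameter, and
use the uniqueness in Theorem \ref{solv}. It follows that $h_P$, $\xi_P$ and
their derivatives in $P$ are jointly continuous in $(P,v_0)$. Formulas
\eqref{formula} and \eqref{even} give the last assertion.
\end{proof}

\begin{Rk}\label{loc}
As in the Borg--Marchenko-type theorem of \cite{Sak}, the correspondence is
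local. Equation \eqref{syshat} involves $u$ only on the set
$\Gamma=\{(\wh X(\la),\wh Y(\la)):\la\in\BC\}$. Hence, by Theorem \ref{solv}, any
$\wt v_0\in\cD$ with $\p_x\wt v_0=\p_xv_0$ on $\Gamma$ has the same Weyl-type
function at $(x,y,t)$, and its solution takes the same value there.
\end{Rk}

\begin{Rk}
Equation \eqref{pav} and the space $\cD$ are invariant under
$(x,t)\mapsto(-x,-t)$. So our results also hold for $t\le0$, with the decay in
Definition \ref{glob} imposed as $x\to-\infty$.
\end{Rk}

\section{Uniqueness}\label{un}

Definition \ref{glob} imposes nothing as $x\to-\infty$. To prove uniqueness we
therefore need to control the domains of dependence of the solution $v$ from
Theorem \ref{main}. This is done with the help of \eqref{laxf} for real $\la$.

\begin{La}\label{opt}
Put $\la_\pm=\pm(1+\sup|u|)$. There are real $C^1$ functions $\Phi^\pm$ on
$\BR^2\times(0,\infty)$ such that
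\begin{equation}\label{phi}
\Phi^\pm_x>0,\qquad \Phi^\pm_y=-(\la_\pm+v_x)\Phi^\pm_x,\qquad
\Phi^\pm_t=-(\la_\pm^2+\la_\pm v_x-v_y)\Phi^\pm_x .
\end{equation}
For all $c\in\BR$ and $T>0$ there is a constant $A$ such that the inequalities
$\Phi^+\ge c$, $\Phi^-\ge c$ and $t\le T$ imply $|y|\le x+A$.
\end{La}
\begin{proof}
Let $\Psi^\pm(x,y)$ solve $\Psi_y+(\la_\pm+u)\Psi_x=0$ with $\Psi(x,0)=x$. The
characteristics exist globally, and their slopes satisfy $\pm dx/dy\ge1$. Hence
$\Psi^\pm_x>0$ and
\begin{equation}\label{psi}
\Psi^\pm(x,y)\le x-|y|\qquad\text{for }\pm y\ge0 .
\end{equation}
Put $\wh X^\pm=\wh X(\la_\pm)$, $\wh Y^\pm=\wh Y(\la_\pm)$ and
$\Phi^\pm=\Psi^\pm(\wh X^\pm,\wh Y^\pm)$. By \eqref{fj} we have
$\p_j\Phi^\pm=\Psi^\pm_x(\wh X^\pm,\wh Y^\pm)f_j(\la_\pm)$. On the real axis
$f_1$ is real, does not vanish and tends to $1$, so it is positive. Now
\eqref{phi} follows from \eqref{laxf}.

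Suppose that $\Phi^\pm\ge c$ and $t\le T$. By Lemma \ref{mp} we have
$\wh Y^-\le\wh Y^+$, and so $\wh Y^+\ge0$ or $\wh Y^-\le0$. In either case
\eqref{psi} and \eqref{up}, with $E=\sqrt T$, give
\[
c\le\max(\wh X^+,\wh X^-)\le x+T\la_+^2+C_1+\tfrac12x_- .
\]
Thus $x\ge x_*$ for some $x_*=x_*(c,T)$. By Propositions \ref{cpt} and
\ref{fix}, it follows that $|\wh X^\pm-x|+|\wh Y^\pm-y|\le C$. If $\pm y\ge C$,
then $\pm\wh Y^\pm\ge0$, and \eqref{psi} gives $c\le x-|y|+2C$. If $|y|<C$, the
assertion follows from $x\ge x_*$.
\end{proof}

\begin{Tm}\label{uniq}
Let $v_0\in\cD$, and let $\wt v\in C^2(\BR^2\times[0,T])$ be a real solution of
\eqref{pav}, \eqref{data}. Suppose that $\wt v$ and its derivatives in $(x,y)$ of
order at most two are $O(x^{-2})$ as $x\to+\infty$, uniformly in $y$ and $t$.
Then $\wt v$ coincides with the solution $v$ from Theorem \ref{main}. In
particular, the global solution is unique.
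\end{Tm}
\begin{proof}
The difference $z=\wt v-v$ satisfies
\[
z_{xt}+z_{yy}+v_xz_{xy}-v_yz_{xx}=\wt v_{xx}z_y-\wt v_{xy}z_x .
\]
Multiplying by $2z_x$, we obtain
\begin{equation}\label{en}
\p_t(z_x^2)+\p_y(2z_xz_y+v_xz_x^2)-\p_x(z_y^2+v_yz_x^2)=R,
\end{equation}
where $R=2z_x(\wt v_{xx}z_y-\wt v_{xy}z_x)$. For a $C^1$ function $\Theta$ put
\[
Q(\Theta)=\Theta_tz_x^2+\Theta_y(2z_xz_y+v_xz_x^2)-\Theta_x(z_y^2+v_yz_x^2).
\]
The expression $Q$ obeys the product and chain rules, and \eqref{phi} gives
\begin{equation}\label{sign}
Q(\Phi^\pm)=-\Phi^\pm_x\big(z_y+(\la_\pm+v_x)z_x\big)^2\le0 .
\end{equation}

Fix $c\in\BR$. Let $\chi$ be a bounded, smooth and nondecreasing function which
vanishes on $(-\infty,c]$ and is positive on $(c,\infty)$. For $0<t\le T$ put
\[
\Theta=\theta(x)\chi(\Phi^+)\chi(\Phi^-),\qquad \theta(x)=2+\arctan x .
\]
By Lemma \ref{opt}, $\Theta$ is supported in a sector $\Omega=\{|y|\le x+A\}$.
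On $\Omega\times[0,T]$, the functions $v$ and $\wt v$ and their derivatives in
$(x,y)$ of order at most two are $O(\jb{x}^{-2})$. Since
$\frac14\jb{x}^{-2}\le\theta'/\theta\le3$, inequality \eqref{sign} implies
\[
Q(\Theta)\le\Theta\Big(-\frac{z_y^2}{4\jb{x}^2}+Cz_x^2\Big).
\]
On the other hand, $R\le\frac14\jb{x}^{-2}z_y^2+Cz_x^2$ on $\Omega\times[0,T]$.
Hence $Q(\Theta)+\Theta R\le C\Theta z_x^2$.

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. We multiply \eqref{en} by
$\Theta\chi_0(x/n)$, which has compact support in $(x,y)$, and integrate over
$\BR^2\times[t_0,t_1]$, where $0<t_0<t_1\le T$. The term containing $\chi_0'$ is
at most $Cn^{-1}\int_\Omega\jb{x}^{-4}dx\,dy$, so it tends to zero as
$n\to\infty$. For $e(t)=\int\Theta z_x^2\,dx\,dy$ we get
\[
e(t_1)\le e(t_0)+C\int_{t_0}^{t_1}e(t)\,dt .
\]
By dominated convergence, $e(t_0)\to0$ as $t_0\to0$. Gronwall's inequality now
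gives $e=0$. Thus $z_x=0$ wherever $\Phi^+>c$ and $\Phi^->c$. As $c$ is
arbitrary, $z_x=0$ everywhere. Finally, $z\to0$ as $x\to+\infty$, and so $z=0$.
\end{proof}

\end{document}
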